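\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{Cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Equisingularity and the Milnor numbers of EIDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a good family of essentially isolated determinantal singularities (EIDS) is Whitney equisingular if and only if a sequence of Milnor numbers is constant, and that about half of the polar multiplicities control this. When the presentation matrices have constant rank at the origin, one sum of Betti numbers suffices, and we determine exactly which sets of polar multiplicities do.
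\end{abstract}

\maketitle

\section{Introduction}

In this paper we ask how much numerical information is needed to decide whether a family of determinantal singularities is Whitney equisingular. For isolated hypersurface singularities the classical answer is the sequence $\mu^*$ of Milnor numbers of the general linear sections (\cite{T1}, \cite{BS2}). A similar answer holds for isolated complete intersection singularities (\cite{G2}).

Beyond complete intersections, the known criteria rest on polar multiplicities. Smoothable determinantal singularities are treated in \cite{NOT} and \cite{GRa}. Gaffney and Ruas \cite{GR} treat the EIDS of Ebeling and Gusein-Zade \cite{EG}, and Gaffney and Molino \cite{GMo} treat the symmetric case. An EIDS $X$ is filtered by rank loci ${}_iX$ of expected dimensions $d_i$. Theorem 4.9 of \cite{GR} attaches one invariant to each locus. By Proposition 4.6 and Corollary 4.10 there, it amounts to the statement that a good family is Whitney equisingular if and only if \emph{all} the polar multiplicities $m_j({}_iX)$, $0\le j\le d_i$, are constant.

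We improve this in Theorem \ref{main}. Under the same hypotheses, it is enough to check $m_j({}_iX)$ for $j$ even and for $j=d_i$. The theorem also gives an exact analogue of the $\mu^*$ criterion, in which the Milnor numbers are the middle intersection Betti numbers of essential smoothings.

More is true when the rank of the presentation matrix at the origin is constant, as it is under the usual normalization $F_y(0)=0$. Then $m_{d_i},m_{d_i-2},\dots$ suffice. Moreover, the smaller rank loci can be ignored altogether: the family is Whitney equisingular if and only if one number is constant, namely the sum of the ordinary Betti numbers of the essential smoothings of $X$ and of its general linear sections.

Theorem \ref{optimal} shows that the reduction is the best possible. For every matrix format and every ambient dimension $q\ge2$, it lists the sets of polar multiplicities which decide Whitney equisingularity of good families with $F_y(0)=0$. The reason is that any one Milnor number can jump while all the others stay constant, with the sole exception of the multiplicity of a hypersurface. If the rank at the origin may vary, we determine the least number of polar multiplicities only up to one for each rank locus. Example \ref{ex} shows that the answer is then different.

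Much of the argument does not use matrices. Theorem \ref{general} extends the criteria to sections of an arbitrary Whitney stratified set, with no stability or Cohen--Macaulay hypothesis.

Several ideas come from earlier work. For strata which are complete intersections, the Lê--Greuel formula and semicontinuity have long been used to shorten lists of invariants; see \cite{G1} and \cite{H}. Milnor numbers of nonlinear sections go back to Damon \cite{D}. The topology of a single essential smoothing, including the role of Grassmannians, was described by Zach (\cite{Z1}, \cite{Z2}). Our examples are built from one of Briançon and Speder \cite{BS1} and from a family of curves in the spirit of Henry's example in \cite{BG}.

\section{Definitions and earlier results}

Let $V$ be a nowhere dense closed analytic subset of an open set of $\C^N$, with a complex analytic Whitney stratification. For a stratum $S$, let $\kappa_S$ be its codimension and $\Lambda_S$ the closure of its conormal bundle. By condition (a), $\Lambda=\bigcup\Lambda_S$ is the union of the conormal bundles. We write $\pr BA$ for the value of a covector on a vector. ``General'' means outside a set of measure zero.

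\begin{defi}
A germ $F\colon(\C^q,0)\to\C^N$ is an \emph{essentially isolated section} of $V$ if it is transverse to the strata off the origin. We put $X=F^{-1}(V)$, $X_S=F^{-1}(\overline S)$ and $d_S=q-\kappa_S$.
\end{defi}

An EIDS of type $(n+k,n,t)$ is the case where $V=\Sigma^t\subset\Hom(\C^n,\C^{n+k})$ is the set of matrices of rank less than $t$. The strata are the sets $S_c$ of matrices of corank $c$, that is, with $c$-dimensional kernel. They have codimension $\kappa_c=c(c+k)$. As in \cite{GR}, we write ${}_iX$ and $d_i$ for $X_{S_c}$ and $d_{S_c}$, where $c=n-i+1$.

Let $L\subset\C^q$ be a general subspace of dimension $r$; then $F|_L$ is essentially isolated. Its \emph{essential smoothing} is
$$\widetilde X^r=L\cap\B_\epsilon\cap(F-a)^{-1}(V),$$
where $a$ is general and $|a|\ll\epsilon\ll1$. In a deformation of $F|_L$, the parameters at which transversality fails form an analytic set. So, by the isotopy lemma, any transverse perturbation can replace $F-a$. For $r<q$ we may simply translate $L$. Thus $\widetilde X^r$ is then a complex link of $X$, and is independent of $L$ (\cite{LT2}).

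\begin{defi}
Let $0\le j\le d_S$ and $r=\kappa_S+j$. The \emph{polar multiplicity} $m_j(X_S)$ is the number of critical points of a general linear form on $\widetilde X^r\cap(F-a)^{-1}(S)$. The \emph{Milnor number} $\mu_j(X_S)$ is the dimension of $IH^j(\widetilde X^r\cap(F-a)^{-1}(\overline S);\C)$. Both are $0$ for $j<0$. Finally,
$$b(X)=\sum_{r\le q}\dim H^*(\widetilde X^r;\C).$$
\end{defi}

For $j=d_S$ this is the top polar multiplicity of \cite{GR}. For $j<d_S$, translating $L$ shows that $m_j(X_S)$ is the multiplicity of the polar variety of codimension $j$, by the transversality of polar varieties (\cite[\S4]{LT1}). Note that $\mu_0=m_0$.

Let $\omega$ be a holomorphic 1-form with no zeros on the strata of $X\setminus0$. Following \cite{EG}, let $\ind_S(F,\omega)$ be the number of zeros of $\omega+\eta$ on $(F-a)^{-1}(S)$ near $0$, where $a$ and the constant form $\eta$ are small and general. We write $T^*_Z$ for the conormal cone of $Z\subset\C^q$.

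\begin{Lem}\label{index}
{\rm i)} In any deformation $F_y$, the index of $F_0$ is the sum of the indices of the germs of $F_y$ at the points $x$ near $0$. A point $x$ where $F_y$ is transverse contributes a positive amount if and only if $(x,\omega(x))\in T^*_{F_y^{-1}(\overline S)}$.

{\rm ii)} If $\omega$ has homogeneous linear coefficients, then $\ind_S(F,\omega)\ge\sum_j m_j(X_S)$, with equality for general $\omega$.
\end{Lem}

\begin{proof}
Let $\mathcal L\subset\{(x,y,a,\xi)\}$ be the relative conormal cone of the family $(F_y-a)^{-1}(S)$. Where $F_y-a$ is transverse, the fiber of $\mathcal L$ over $(y,a)$ is the pullback of $\Lambda_S$. This is the conormal cone of $(F_y-a)^{-1}(\overline S)$, since $\Lambda_S$ meets each conormal space of a smaller stratum in a proper subset (\cite[V.1.2]{T2}).

Hence $(x,y,a,\xi)\mapsto(y,a,\xi-\omega(x))$ is a finite map from the equidimensional space $\mathcal L$ to a manifold of the same dimension. For each $y$ and general $(a,\eta)$, it is unramified over $(y,a,\eta)$, and the fiber consists of the zeros being counted. So its local degrees are the indices, which gives i).

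The fiber of $\mathcal L$ over $(0,0)$ defines a $q$-cycle $[T^*_{X_S}]+m[T^*_0]$, where the first term is omitted if $d_S\le0$. The index is the intersection number of this cycle with the graph of $\omega$. A general constant form shows that $m=m_{d_S}(X_S)$. In ii) the graph is a $q$-plane through the origin, so the index is at least the multiplicity of the cycle there, with equality in general. The tangent cone of $T^*_{X_S}$ at the origin is its normal cone along $x=0$. The degree of this bicone is the sum of its bidegrees, and these are the $m_j(X_S)$ with $j<d_S$ (\cite[Ch.~IV]{T2}).
\end{proof}

Applying i) to $F_y|_L$ shows that each $m_j(X_S)$ is upper semicontinuous.

We use the following facts about constructible complexes, with the middle perversity (\cite[Chs.~V, X]{KS}, \cite{MS}).
\begin{itemize}
\item The functors $\psi[-1]$ and $\phi[-1]$ of nearby and vanishing cycles are t-exact.
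\item Transverse pullback is t-exact after shifting by the relative dimension, and it pulls back the singular support $SS$.
\item (Artin vanishing.) A complex in ${}^pD^{\le0}$ has no cohomology in positive degrees on a ball.
\item The normal Morse group along $S$ is a t-exact functor after a shift by $-\dim S$.
\end{itemize}
We denote the total dimension of the normal Morse group of $K$ by $n_S(K)$. Our complexes $K$ are supported on $V$ and constructible for its stratification. Put
$$M^r(F;K)=R\Gamma\big(L\cap\B_\epsilon;(F-a)^*K\big)[r-N],\qquad \mu^r(F;K)=\dim H^0M^r(F;K).$$
If $K$ is the intersection complex $IC_{\overline S}$, then $\mu^r(F;K)=\mu_{r-\kappa_S}(X_S)$.

\begin{Lem}\label{lef}
Let $G_\tau$, $\tau\in\C$, be a deformation of an essentially isolated section $G_0$ on $\C^r$, and let $K\in{}^pD^{\ge0}$. For $0<|\tau|\ll\epsilon$, the cone of the specialization map
$$K_{G_0(0)}[r-N]\longrightarrow R\Gamma(\B_\epsilon;G_\tau^*K)[r-N]$$
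has no cohomology in negative degrees.
\end{Lem}

\begin{proof}
If $\iota$ is the inclusion of a hypersurface, the triangle $\iota^*\to\psi\to\phi$ shows that $\iota^*[-1]$ preserves ${}^pD^{\ge0}$. The graph of $G$ is cut out by $N$ equations, so $G^*K[r+1-N]\in{}^pD^{\ge0}$. Hence $\phi_\tau(G^*K)[r-N]\in{}^pD^{\ge0}$. By transversality this complex is supported at the origin, and its stalk there is the cone in question.
\end{proof}

\begin{Prop}\label{LG}
If $P$ is perverse and $1\le r\le q$, then
$$\sum_Sn_S(P)\,m_{r-\kappa_S}(X_S)=\mu^r(F;P)+\mu^{r-1}(F;P)-\dim H^{r-1-N}(P_{F(0)}).$$
\end{Prop}

\begin{proof}
Let $l$ be a general linear form on $L$. As usual, replace the ball by its part over a disc $|l|\le\eta$, where $|a|\ll\eta\ll\epsilon$. Then $l$ is a stratified Morse function on $\widetilde X^r$, with general fiber $\widetilde X^{r-1}$. The cohomology of the pair $(\widetilde X^r,\widetilde X^{r-1})$ with coefficients in $(F-a)^*P$ is the direct sum $R$ of the Morse groups of the critical points (\cite{GM}, \cite{MS}). It lies in degree $r-N$, and its dimension is the left side. By Artin vanishing, the sequence of the pair reduces to
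$$0\to H^{-1}M^r\to H^0M^{r-1}\to R\to H^0M^r\to0 .$$
Lemma \ref{lef}, applied to $F|_L-\tau a$, gives $H^{-1}M^r=H^{r-1-N}(P_{F(0)})$.
\end{proof}

For matrices, the covectors are the $B\in\Hom(\C^{n+k},\C^n)$, with $\pr BA=\operatorname{tr}BA$. The covector $B$ is conormal to the stratum of $A$ exactly when $AB=0$ and $BA=0$. On $\Lambda_{S_c}$ we have
\begin{equation}\label{ranks}
\rk B\le c\le\operatorname{corank}A .
\end{equation}

\begin{Cor}\label{LGdet}
Let $X$ be an EIDS, $s=\operatorname{corank}F(0)$ and $c=n-i+1$. Then
$$m_j({}_iX)=\mu_j({}_iX)+\mu_{j-1}({}_iX)-\dim H^{j-1}(\Gr(c,s)).$$
\end{Cor}

\begin{proof}
The pairs $(A,E)$, with $E$ a $c$-plane in $\ker A$, form a resolution of $\overline S_c$. Over $S_{c+e}$, which has codimension $e(2c+e+k)$ in $\overline S_c$, its fibers have dimension $ce$. So it is small, and the stalks of $P_c=IC_{\overline S_c}$ are the shifted cohomology of the Grassmannians. By the estimate for proper direct images, $\rk B\le c$ on $SS(P_c)$. Therefore $SS(P_c)=\Lambda_{S_c}$, and only $S_c$ contributes to Proposition \ref{LG}.
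\end{proof}

For smoothable singularities of codimension two, compare \cite{PR}.

\section{Families of sections}

Let $F\colon(\C^q\times Y,0)\to\C^N$, where $Y=\C^\ell$ is identified with $0\times\C^\ell$. As in \cite{GR}, the family is \emph{good} if $F_y$ is transverse to the strata at $x$ for all $(x,y)$ near the origin with $x\neq0$. The sets $F^{-1}(S)\setminus Y$ then form a Whitney stratification. The family is \emph{Whitney equisingular} if they are also Whitney regular over $Y$. By \cite[V.1.2]{T2}, this is equivalent to the inequality
\begin{equation}\tag{W}
|\pr B{\partial_yF}|\le C\,|x|\,|\pr B{d_xF}|\qquad\text{for }x\ne0,\ (F(x,y),B)\in\Lambda .
\end{equation}

We first extend the criterion of \cite{GR} to any $V$.

\begin{Prop}\label{all}
A good family is Whitney equisingular if and only if all the $m_j(X_S)$ are independent of $y$. It is enough that they be constant on a general line through $0$ in $Y$.
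\end{Prop}

\begin{proof}
By semicontinuity it suffices to show that $F^{-1}(S)\setminus Y$ is regular over $Y$ exactly when $e(y)=\sum_jm_j(X_{S,y})$ is constant. If $d_S<0$ the stratum is empty. If $d_S=0$, each condition says that it is empty.

Let $d_S>0$. Let $\mathcal B$ be the closure of the set of $(x,y,[x],[\xi])$, where $(x,y)$ is in the stratum and $\xi$ is conormal to its fiber over $y$. It has pure dimension $q-1+\ell$. Regularity holds if and only if the fiber $\mathcal B_0\subset\PP^{q-1}\times\check\PP^{q-1}$ over the origin has dimension at most $q-2$. This is a theorem of Teissier and Kleiman--Thorup; see \cite[Prop.~4.8]{GR}. For a general $\omega$ with linear coefficients, let $\Gamma_\omega\subset\PP^{q-1}\times\check\PP^{q-1}$ be its graph.

Suppose $\dim\mathcal B_0\le q-2$. By Kleiman transversality $\Gamma_\omega$ misses $\mathcal B_0$. Hence it misses the nearby fibers of $\mathcal B$, and this is uniform for forms near $\omega$. By Lemma \ref{index} the index at the origin of each such form is constant. Choosing one which is general for both $F_0$ and $F_y$ gives $e(0)=e(y)$.

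Suppose $\dim\mathcal B_0\ge q-1$. All the bidegrees of $\Gamma_\omega$ are positive, so it meets $\mathcal B_0$. It therefore cuts $\mathcal B$ in a set of dimension at least $\ell$. By Kleiman transversality it cuts the divisor $x=0$ of $\mathcal B$ in dimension less than $\ell$. So points with $x\ne0$ contribute in Lemma \ref{index} for some arbitrarily small $y$, and $e(y)<e(0)$ there.

Finally, regularity holds off a proper analytic subset of $Y$, where the $m_j$ take their generic values. If these are the values at $0$, semicontinuity makes the $m_j$ constant.
\end{proof}

For the rest of the section $\ell=1$. For an invariant $I$ we write $\Delta I=I(F_0)-I(F_y)$, with $y\ne0$ small. A statement about all small $y$ can be checked on sequences $y\to0$, so we may assume that $L$ is general for $F_0$ and for each $F_y$ considered.

\begin{Lem}\label{good}
If $F$ is transverse off $Y$ and $F_0$ is transverse off $0$, then the family is good. In particular, the restriction of a good family to a general $L$ is good.
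\end{Lem}

\begin{proof}
Otherwise there is an arc $(x,y,B)(\tau)$ with $x\not\equiv0$, $B\ne0$, $(F,B)\in\Lambda$ and $\pr B{d_xF}=0$. Since $\pr B{dF/d\tau}=0$, either $y\equiv0$ or $\pr B{dF}=0$. Both are excluded. The last assertion follows by Bertini's theorem.
\end{proof}

\begin{Prop}\label{jump}
Let $F$ be a good family. For each $r$ there is a triangulated functor $\Phi^r$ and a natural triangle
$$\Phi^r(K)\to M^r(F_0;K)\to M^r(F_y;K)\to\Phi^r(K)[1].$$

{\rm i)} If $P$ is perverse, then $\Delta\mu^r(P)\ge0$.

{\rm ii)} If $F(Y)$ lies in one stratum, then $\Phi^r$ is t-exact and the connecting maps in cohomology vanish for every $K$.
\end{Prop}

\begin{proof}
By Lemma \ref{good} we may assume $r=q$. Choose $|a|\ll\epsilon'\ll|y|\ll\epsilon$, and put
$$\Phi(K)=R\Gamma(\B_\epsilon,\B_{\epsilon'};F_y^*K)[q-N].$$
The map $F_y-a$ computes $M(F_0;K)$ on $\B_\epsilon$ and $M(F_y;K)$ on $\B_{\epsilon'}$. Between the two spheres $F_y$ is transverse, so replacing it by $F_y-a$ does not change the relative cohomology. Specialization thus gives a morphism of triangles
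$$\begin{array}{ccccc}
\Phi(K)&\to&R\Gamma(\B_\epsilon;F_y^*K)[q-N]&\overset{\pi}{\to}&K_{F_y(0)}[q-N]\\
\|&&\downarrow&&\downarrow\\
\Phi(K)&\to&M(F_0;K)&\to&M(F_y;K).
\end{array}$$

Now $\Phi(K)$ is the cohomology on $\B_\epsilon$ of the extension by zero of $F_y^*K[q-N]$ from the punctured ball. If $K\in{}^pD^{\le0}$, so is this extension. By Artin vanishing $\Phi(K)$ then lies in degrees $\le0$. In particular $H^0M(F_0;P)\to H^0M(F_y;P)$ is onto, which proves i).

In ii), the composite of $\pi$ with the specialization map from $K_{F_0(0)}[q-N]$ is an isomorphism, because $F^*K$ has constant cohomology sheaves on $Y$. So the first row splits, and $\Phi(K)$ is isomorphic to the cone in Lemma \ref{lef}. It therefore lies in degrees $\ge0$ when $K\in{}^pD^{\ge0}$. Thus $\Phi$ is t-exact.

Consider the connecting map $H^eM(F_y;K)\to H^{e+1}\Phi(K)$. By t-exactness its target is unchanged under $K\to{}^p\tau_{\ge e+1}K$, so we may assume $K\in{}^pD^{\ge e+1}$. By Lemma \ref{lef}, the right vertical arrow is then bijective on $H^e$. Since the first row splits, the connecting map is zero.
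\end{proof}

We also need a way to see that a single Milnor number is constant. Give each coordinate $x_l$ a weight $\alpha_l\in\{1,2,3\}$, and put $R=\sum|x_l|^{1/\alpha_l}$. The weighted form of (W) is
\begin{equation}\label{ww}
|\pr B{\partial_yF}|\le C\sum_lR^{\alpha_l}|\pr B{\partial_lF}| .
\end{equation}

\begin{Lem}\label{weights}
Suppose $F$ is good and \eqref{ww} holds near the origin whenever $x\neq0$ and $(F(x,y),B)\in SS(P)$. Then $\Phi^q(P)=0$, and so $\Delta\mu^q(P)=0$.
\end{Lem}

\begin{proof}
Let $\varrho=\sum|x_l|^{12/\alpha_l}$. Suppose $\partial\varrho=\pr B{d_xF}$ for some such $B$ at points arbitrarily near the origin. By curve selection this happens along a real analytic arc. On it $\pr B{dF/d\tau}=0$, so
$$|\dot\varrho|\le2|\partial\varrho(\dot x)|=2|\pr B{\partial_yF}\dot y|\le C'\sum R^{\alpha_l}|\partial_l\varrho|\le C''\varrho .$$
This is impossible, since $\varrho$ is positive on the arc and tends to $0$.

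So $d\varrho\notin SS(F_y^*P)$ on $0<\varrho\le\eta$, with $\eta$ independent of $y$. By the microlocal Morse lemma (\cite[5.4.19]{KS}), $R\Gamma(\{\varrho\le\eta\};F_y^*P)\to P_{F_y(0)}$ is an isomorphism. The sets $\{\varrho\le\eta\}$ and $\B_\epsilon$ compute the same stalk of nearby cycles, so $\Phi^q(P)=0$.
\end{proof}

\section{The main result}

A set $J$ of pairs $(S,j)$, with $0\le j\le d_S$, \emph{covers} a pair $(S,j)$ if it contains $(S,j)$ or $(S,j+1)$. It is a \emph{cover} if it covers every pair. For instance, the pairs with $d_S-j$ even form a cover.

\begin{theorem}\label{general}
Let $F$ be a good family of sections of $V$ such that $F(Y)$ lies in one stratum, and let $J$ be a cover. The following are equivalent.

{\rm 1)} The family is Whitney equisingular.

{\rm 2)} All the $\mu_j(X_S)$ are independent of $y$.

{\rm 3)} The $m_j(X_S)$ with $(S,j)\in J$ are independent of $y$.

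If $n_S(\C_V)>0$ for every stratum $S$, these are also equivalent to:

{\rm 4)} $b(X)$ is independent of $y$.
\end{theorem}

\begin{proof}
By Proposition \ref{all}, 1) can be tested on a general line. Conversely, 1) is an open condition and is inherited by lines, and a function on a ball which is locally constant on every line is constant. So we may take $\ell=1$ and work with jumps.

The stalk term in Proposition \ref{LG} is constant. Hence, for $P$ perverse,
\begin{equation}\label{delta}
\sum_Sn_S(P)\,\Delta m_{r-\kappa_S}(X_S)=\Delta\mu^r(P)+\Delta\mu^{r-1}(P).
\end{equation}
Every term is nonnegative, by Lemma \ref{index} and Proposition \ref{jump}. Taking for $P$ the complexes $IC_{\overline S}$, which have $n_S=1$, shows that 1) and 2) are equivalent. By Proposition \ref{all}, 1) implies 3).

Assume 3). We show by induction on $\dim S$ that all $\Delta m_j(X_S)$ vanish. For $P=IC_{\overline S}$, the strata in the boundary of $S$ then drop out of \eqref{delta}, leaving
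$$\Delta m_j(X_S)=\Delta\mu_j(X_S)+\Delta\mu_{j-1}(X_S).$$
As $J$ is a cover, each $\Delta\mu_j(X_S)$ occurs in an equation whose left side is zero. So they all vanish, and hence so do the $\Delta m_j(X_S)$. This gives 1).

For 4), let $P=\bigoplus_e{}^pH^e(\C_V)$. Then $n_S(P)=n_S(\C_V)>0$. By Proposition \ref{jump} ii),
$$\Delta\dim H^*(\widetilde X^r)=\dim H^*\Phi^r(\C_V)=\dim H^0\Phi^r(P)=\Delta\mu^r(P).$$
So $\Delta b=0$ if and only if every $\Delta\mu^r(P)$ is zero. By \eqref{delta} this happens if and only if every $\Delta m_j(X_S)$ is zero.
\end{proof}

The theorem applies to symmetric and skew-symmetric matrices. It also applies to a function $f$ on an EIDS, through the section $(F,f)$ of $\Sigma^t\times\C$, stratified so that $\Sigma^t\times0$ is a union of strata. For isolated determinantal singularities, functions are treated in \cite{CNOT} using all the polar multiplicities.

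For EIDS we need no hypothesis on $F(Y)$, because the cohomology of a Grassmannian lies in even degrees.

\begin{theorem}\label{main}
Let $\mathcal X$ be a good $\ell$-dimensional family of EIDS with presentation matrices $F_y$. The following are equivalent, where $i$ runs over the indices with $d_i\ge0$.

{\rm 1)} The family is Whitney equisingular.

{\rm 2)} The Milnor numbers $\mu_j({}_iX_y)$ are independent of $y$.

{\rm 3)} The $m_j({}_iX_y)$ with $j$ even or $j=d_i$ are independent of $y$.

If the rank of $F_y(0)$ is constant, these are also equivalent to each of:

{\rm 4)} The $m_j({}_iX_y)$ with $d_i-j$ even are independent of $y$.

{\rm 5)} The single number $b(X_y)$ is independent of $y$.
\end{theorem}

\begin{proof}
As before we may take $\ell=1$. Fix $i$. Corollary \ref{LGdet} gives
\begin{equation}\label{deltadet}
\Delta m_j=\Delta\mu_j+\Delta\mu_{j-1}-\gamma_{j-1},\qquad \gamma_e=\Delta\dim H^e(\Gr(c,s)).
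\end{equation}
Here $\Delta m_j\ge0$ and $\Delta\mu_j\ge0$. Also $\gamma_e=0$ for $e$ odd. For every $e$ we have $\gamma_e\ge0$, because $s$ is upper semicontinuous and the Betti numbers of $\Gr(c,s)$ do not decrease as $s$ grows.

If 2) holds, then $\Delta m_j\le0$ for all $j$. So 1) holds by Proposition \ref{all}.

If 3) holds, the equations with $j$ even give $\Delta\mu_j=0$ for all $j<d_i$. Then $\Delta m_j\le0$ for $j<d_i$, while $\Delta m_{d_i}=0$ by assumption. So 1) holds.

If 1) holds, then so does 3). As just seen, $\Delta\mu_j=0$ for $j<d_i$. Lemma \ref{weights}, with all weights $1$, gives $\Delta\mu_{d_i}=0$. So 2) holds.

The complex link of $\Sigma^t$ along $\Sigma^i\setminus\Sigma^{i-1}$ has reduced Euler characteristic $\pm\binom{n-i}{n-t}\neq0$ (\cite[Prop.~3]{EG}). Thus $n_S(\C_{\Sigma^t})>0$ for every $S$, and the rest is Theorem \ref{general}.
\end{proof}

\section{Minimal sets of invariants}

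We now show that no further polar multiplicities can be omitted. We write $(i,j)$ for the pair $(S_{n-i+1},j)$.

\begin{theorem}\label{optimal}
Fix a type $(n+k,n,t)$, a dimension $q\ge2$, and a set $J$ of pairs $(i,j)$ with $1\le i\le t$ and $0\le j\le d_i$. The following are equivalent.

{\rm 1)} A good family of EIDS of this type in $\C^q$, with $F_y(0)=0$, is Whitney equisingular whenever the $m_j({}_iX_y)$ with $(i,j)\in J$ are independent of $y$.

{\rm 2)} $J$ covers every pair, except possibly $(n,0)$ when $k=0$.

The least size of such a set is $\sum_{d_i\ge0}\lceil(d_i+1)/2\rceil$, except that the term $i=n$ is $\lceil d_n/2\rceil$ when $k=0$ and $t=n$.
\end{theorem}

The proof also covers families in which the rank of $F_y(0)$ is constant. It rests on the following proposition.

\begin{Prop}\label{real}
Let $1\le c\le n$ and $j\ge0$, and suppose that $r_0=\kappa_c+j$ satisfies $2\le r_0\le q$. There is a good one-parameter family of sections of $\Sigma^n$ on $\C^q$, with $F_y(0)=0$, in which $\mu_j(X_{S_c})$ jumps and every other Milnor number of every stratum is constant.
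\end{Prop}

We will add general terms of high degree to a very degenerate matrix. They are controlled by a version of Teissier's idealistic Bertini theorem (\cite{T2}), and we adapt his proof.

\begin{Lem}\label{bertini}
Let $F^0(x,y)$ be a polynomial matrix and $H(x)$ a general matrix of forms of degree $D$. Put $F=F^0+H$. Near the origin, for all $B$ with $FB=0$ and $BF=0$,
$$|B|\,|x|^D\le C\Big(\sum_l|x_l\pr B{\partial_lF}|+|y\pr B{\partial_yF}|\Big).$$
In particular, $F$ is good.
\end{Lem}

\begin{proof}
Let $Z$ be the variety of $(x,y,H,[B])$ with $FB=0$ and $BF=0$. Let $\mathcal J$ be the ideal generated by the terms on the right. Take a resolution of $Z$ on which $\mathcal J$ is locally principal. After shrinking the space of matrices $H$, we may assume that every component of the resolution, and every component $E$ of the divisor of $\mathcal J$, dominates that space.

Let $h$ be a coefficient of $H$. Near a general point of $E$, lift $\partial/\partial h$ to a vector field $\theta$ tangent to $E$. Then $\theta x_l\in(x_l)$ and $\theta y\in(y)$. Since $B$ is conormal to the stratum of $F$, we have $\pr B{\theta F}=0$. Hence $\pr B{\partial F/\partial h}\in\mathcal J$ there. The same argument applies on a component where $\mathcal J=0$.

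By normality the inclusion holds everywhere, and properness gives the inequality. Goodness follows from Lemma \ref{good}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{real}]
We may assume $q>r_0$; for $q=r_0$, restrict to a general hyperplane.

\emph{The construction.} Give $z_1,z_2,z_3$ the weights $1,2,3$. If $j\ge1$, put $p=1$, $e=9$ and
$$g_1=z_3^3+yz_2^3z_3+z_1z_2^4+z_1^9+u_1^2+\dots+u_{j-1}^2 .$$
If $j=0$, so that $\kappa_c\ge2$, put $p=2$, $e=10$ and
$$g_1=z_3^2-z_2^3+z_1^6,\qquad g_2=(z_1z_3+yz_2^2)(z_3^2+z_2^3),$$
with no variables $u$.

With $u=0$, both are good families of weighted homogeneous complete intersections with isolated singularities in $\C^3$. Neither satisfies (W). In the first, from \cite{BS1}, the general plane section changes from $E_8$ to $E_7$. In the second, the curve $g_1=z_1z_3+yz_2^2=0$ has multiplicity $5$ for $y=0$ and $4$ otherwise, while the remaining branches are fixed.

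Write $\rho=|z_1|+|z_2|^{1/2}+|z_3|^{1/3}$. In both cases
\begin{equation}\label{dy}
|\partial_yg|\le C|z_2|\rho^{e-2}\le C\rho^e\quad\text{and}\quad|\partial_yg|\le C|z|^4 .
\end{equation}

Let $w$ consist of $\kappa_c-p$ further variables. Then $(z,u,w)$ are $r_0+1$ of the coordinates $x$ on $\C^q$. Let $G$ be the $(c+k)\times c$ matrix with coordinates $(w,g)$ in a general basis, and let $W$ be the span of the basis vectors belonging to $w$. By Bertini's theorem, $W$ is transverse to the rank strata off $0$. Also, the covector which reads off the coordinate $g_p$ has rank $c$. Put
$$F=\begin{pmatrix}z_2I_{n-c}&0\\0&G\end{pmatrix}+H,$$
where $H$ is general of large degree $D$. Lemma \ref{bertini} applies to $F$ and to its restrictions to general subspaces $L$. So all these families are good.

\emph{Step 1: $F$ is not Whitney equisingular.} Take a holomorphic arc in $\{G=0\}$, with $u=0$, and a covector $\beta(\tau)$ along it, such that
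$$\ord\pr\beta{\partial_yG}<\ord x+\ord\pr\beta{d_xG}.$$
By \eqref{dy}, $z_2\not\equiv0$ on the arc. Some maximal square submatrix $J(\tau)$ of $d_xG$ has $\det J\not\equiv0$. Fix $\nu$ larger than the orders of $z_2$, $\det J$ and $\pr\beta{\partial_yG}$, and take $D\ge3\nu$.

Near the arc, $F$ has corank $c$ exactly on the zero set of the Schur complement
$$G'=G+H_{22}-H_{21}(z_2I+H_{11})^{-1}H_{12}.$$
After the substitution $x=x(\tau)+\tau^\nu\zeta$, the difference $G'-G$ is holomorphic in $(\tau,\zeta)$ and divisible by $\tau^{2\nu}$. Let $\zeta$ vary only in the coordinates belonging to $J$. Then $G'=0$ takes the form $\zeta=\tau^\nu J^{-1}Q(\tau,\zeta)$ with $Q$ holomorphic, and the implicit function theorem solves it. Along the new arc, $\pr\beta{dG'}$ agrees modulo $\tau^\nu$ with $\pr\beta{dG}$ along the old one. So (W) fails for $F$.

\emph{Step 2: estimates.} Work on a general $L$ of dimension at least $r_0-1$, with coordinates including $z_2,u,w$ and with weights to be chosen. Suppose \eqref{ww} fails. Then there is a sequence $(x,y)\to0$, with covectors $B$ satisfying $FB=0$ and $BF=0$, along which the right side of \eqref{ww} is $o(|\pr B{\partial_yF}|)$. We call such a sequence \emph{bad}, and pass to subsequences freely.

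Let $\beta$ be the lower right block of $B$, with coordinates $\beta_w,\beta_1,\dots,\beta_p$. Then $\pr B{\partial_yF}=\beta_p\partial_yg_p$, so we may normalize $|\beta|=1$. Lemma \ref{bertini} gives
\begin{equation}\label{e1}
|B||x|^D=o(|\partial_yg|).
\end{equation}
The equations $FB=0$ and $BF=0$ give
\begin{equation}\label{e2}
G\beta,\ \ \beta G,\ \ z_2B_{11},\ \ z_2B_{12},\ \ z_2B_{21}\ =\ O(|B||x|^D).
\end{equation}
Consequently
\begin{equation}\label{e3}
\pr\beta{\xi G}=o(|\partial_yg|)
\end{equation}
for $\xi=z_2\,\partial/\partial z_2$, and for $\xi=\xi_l\partial_l$ whenever $x_l\ne z_2$ and $\xi_l=O(\min(|x|,R^{\alpha_l}))$.

The variables $w$ will always have weight $1$. Taking $\xi=|x|\,\partial/\partial w_l$ shows that $\beta_w\to0$. If $p=1$, or if $p=2$ and $\beta_1\to0$, then $\beta$ tends to a matrix of rank $c$. In that case $\beta$ has a bounded right inverse, so
\begin{equation}\label{e4}
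G=o(|\partial_yg|).
\end{equation}

\emph{Step 3: $\dim L>r_0$.} Take $(z,u,w)$ among the coordinates. Give $z_2,z_3$ the weights $2,3$ and all other coordinates the weight $1$. We show that there is no bad sequence.

For a function $f$, put
$$\|df\|=\rho\,|\partial f/\partial z_1|+|z_2\,\partial f/\partial z_2|+\rho^3|\partial f/\partial z_3|.$$
We claim that $\|\sum\beta_a\,dg_a\|=o(\rho^e)$. For the second and third terms this is \eqref{e3}, since $\rho^3=O(|x|)$. For the first term we must also check that the error $\rho|B||x|^{D-1}$ coming from $H$ is $o(\rho^e)$.
\begin{itemize}
\item If $|z_2|\le|x|^2$, then $|z_2|\le\rho|x|$, and this follows from \eqref{e1} and \eqref{dy}.
\item If $|z_2|\ge|x|^2$, then $B$ is bounded by \eqref{e2}, and $|x|\le\rho$. So the error is $O(\rho^D)$.
\end{itemize}

For $p=1$, weighted homogeneity gives $\|dg_1\|\ge C\rho^9$ with $C>0$, a contradiction.

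For $p=2$ we have $\|dg_1\|\ge C\rho^6$ and $\|dg_2\|=O(\rho^{10})$. So $\beta_1=O(\rho^4)$, and \eqref{e4} gives $g=o(\rho^{10})$. Use the weights to rescale $z$ to $\rho=1$, and pass to the limit. We obtain a nonzero point of the curve $g=0$, $y=0$, at which a nontrivial combination of $dg_1$ and $dg_2$ has norm $\|\cdot\|$ zero. This curve meets $z_2=0$ only at the origin. So the point is singular, again a contradiction.

\emph{Step 4: $\dim L=r_0$ or $r_0-1$.} Use the weights $1$. Take the coordinates $(z_2,z_3,u,w)$ in the first case. In the second take $(z_2,u,w)$; then $z_3=\lambda z_2+(\text{a linear form in }u,w)$ with $\lambda\ne0$. We claim that along a bad sequence
\begin{equation}\label{claim}
\rk\beta=c\quad\text{and}\quad(z_3,u,w)=o(|x|).
\end{equation}

Let $p=1$. Then \eqref{e4} holds, so $w$ and $g_1$ are $o(|x|^4)$. Applying \eqref{e3} with $\xi=|x|\,\partial/\partial u_l$ gives $u=O(|x|^2)$. Hence $z_3^3=O(|x|^4)$, and \eqref{claim} follows.

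Let $p=2$. The limit $A^*$ of $G/|x|$ lies in $W$, and the limit $\beta^*\neq0$ of $\beta$ annihilates $W$. By \eqref{e2}, $A^*\beta^*=0$ and $\beta^*A^*=0$. The transversality of $W$ forces $A^*=0$, so $w=o(|x|)$.

Suppose that $\beta_1\not\to0$. Since $g_2$ has order $4$, \eqref{e3} gives $\xi g_1=O(|x|^4)$ for the allowed fields in the $z$-directions. If $\dim L=r_0$, the field $|x|\,\partial/\partial z_3$ gives $z_3=O(|x|^3)$, and $z_2\,\partial/\partial z_2$ gives $z_2^3=O(|x|^4)$. If $\dim L=r_0-1$, the latter field gives $2\lambda^2z_2^2=o(|x|^2)$. In both cases all the coordinates are $o(|x|)$, which is absurd. So $\beta_1\to0$ and \eqref{e4} holds. Then $g_1=o(|x|^4)$, so $z_3=o(|x|)$. This proves \eqref{claim}.

If $\dim L=r_0-1$, then $(z_3,u,w)$ is a coordinate system on $L$, so there is no bad sequence. If $\dim L=r_0$, then $|z_2|$ is comparable to $|x|$ along a bad sequence. So the upper left block of $F$ is invertible, and $\operatorname{corank}F\le c\le\rk B$. By \eqref{ranks}, the sequence does not lie in $\Lambda_{S_{c'}}$ for any $c'\ne c$.

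\emph{Conclusion.} Recall that $SS(P_{c'})=\Lambda_{S_{c'}}$. By Lemma \ref{weights}, $\Delta\mu^r(P_{c'})=0$ when $r>r_0$, and also when $r=r_0$ and $c'\neq c$. On a general $L$ of dimension $r_0-1$ the family satisfies (W). By Theorem \ref{main}, applied to that family, $\Delta\mu^r(P_{c'})=0$ for all $r<r_0$. By Step 1 and Theorem \ref{main}, some Milnor number jumps. It can only be $\mu^{r_0}(P_c)=\mu_j(X_{S_c})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
When the rank is constant, \eqref{deltadet} reads $\Delta m_j=\Delta\mu_j+\Delta\mu_{j-1}$.

Assume 2). If the polar multiplicities indexed by $J$ are constant, then $\Delta\mu_j({}_iX)=0$ for every covered pair. For $k=0$, the numbers $\mu_1({}_nX)$ and $\mu_0({}_nX)$ are the Milnor number and the multiplicity of a plane curve, the general plane section of $\det F_y=0$. A family of plane curves with constant Milnor number is equimultiple (see \cite{T1}). So all the Milnor numbers are constant, and 1) follows from Theorem \ref{main}.

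Conversely, suppose that $J$ does not cover a pair $(i,j)$ other than the exceptional one. With $c=n-i+1$ we have $\kappa_c+j\ge2$. In the family of Proposition \ref{real}, the only polar multiplicities which jump are $m_j({}_iX)$ and, if $j<d_i$, $m_{j+1}({}_iX)$. So 1) fails.

Each element of $J$ covers at most two pairs, and the set with $d_i-j$ even shows that the stated count is attained. For $k=0$ and $i=n$, omit $j=0$ from this set.
\end{proof}

In particular, the polar multiplicities of $X$ alone never suffice once a smaller rank locus has $d_i\ge0$, although its Betti numbers do. If $k\geq1$ and all the $d_i$ are even, the list in Theorem \ref{main} 3) has the least possible size. We end by showing that, in odd dimension, the extra invariant in that list can be needed.

\begin{exmp}\label{ex}
Let $a_1,a_2$ be general quadratic forms in $x_1,\dots,x_4$, and consider the threefolds in $\C^5$ defined by the maximal minors of
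$$F_y=\begin{pmatrix}a_1&x_1\\a_2&x_2\\x_5&x_3+y\end{pmatrix}.$$
The matrix vanishes only at $(x,y)=0$. At every other point of the family it has a kernel line, spanned by $(1,\sigma)$ or by $(0,1)$.

For $y\neq0$, the part of $X_y$ with kernel $(1,\sigma)$ is isomorphic to the cone $a_1+\sigma x_1=a_2+\sigma x_2=0$, which has an isolated singularity. The remaining part is the plane $x_1=x_2=x_3+y=0$, along which $F_y$ is transverse. The same charts show that $F_0$ is transverse off the origin. So the family is good.

The germ $(X_y,0)$ is an intersection of two quadrics. The smoothings of its general sections of dimensions $0,1,2,3$ have Euler characteristics $\chi_j=4,-4,8,-8$. By Morse theory $m_j=(-1)^j(\chi_j-\chi_{j-1})$, so
$$(m_0,m_1,m_2,m_3)(X_y)=(4,8,12,16).$$

The family is weighted homogeneous with positive weights, $x_5$ having weight $2$. So a smoothing of $X_0$ is obtained by smoothing the vertex of the affine variety $X_y$, which has Euler characteristic $2$. This gives $\chi_3(X_0)=2-1-8=-7$. The same computation on $x_4=0$ gives $2-1+8=9$. The section of $X_0$ by $x_3=x_4=0$ consists of three coplanar lines and a transverse one. It has multiplicity $4$, and its smoothing has Euler characteristic $-4$.

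By Lemma \ref{index}, this special flag bounds the polar multiplicities of $X_0$ above by $(4,8,13,16)$. They are bounded below by those of $X_y$, and their alternating sum is $-7$. Hence
$$(m_0,m_1,m_2,m_3)(X_0)=(4,8,13,16).$$
Only $m_2$ jumps. So condition 4) of Theorem \ref{main} does not imply Whitney equisingularity when the rank varies. Together with Theorem \ref{optimal}, this shows that three polar multiplicities are needed for this format if the rank may vary, and exactly two if it is constant.
\end{exmp}

\end{document}
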